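\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{{\rm U}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\rmH}{{\rm H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
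\newcommand{\Bun}{{\sf Bun}}
\newcommand{\Bord}{{\sf Bord}}
\newcommand{\Lift}{{\sf Lift}}
\newcommand{\Triv}{{\sf Triv}}
\newcommand{\Map}{{\sf Map}}
\newcommand{\Hom}{{\sf Hom}}
\newcommand{\Diff}{{\sf Diff}}
\newcommand{\Gerbe}{{\sf 2Gerbe}}
\newcommand{\Line}{{\sf Line}}
\newcommand{\sLine}{{\sf sLine}}
\newcommand{\prism}{{\rm Pr}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\sfe}{{\sf e}}
\newcommand{\sq}{/\!\!/}

\title{Extended Chern--Simons theory from higher geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact Lie group $G$ and a level determine a smooth 2-group $\cG$. We show that fully extended classical Chern--Simons theory is a categorical truncation of the quotient of bordisms with $G$-bundles by bordisms with $\cG$-bundles. For finite $G$, its restriction to surfaces is the description of the Freed--Quinn line given by Berwick-Evans, Cliff and Murray. We then prove that lifts of a $G$-connection to $\cG$ are equivalent, as a 2-groupoid, to trivializations of the theory, for spin bordisms with the ungraded target and for oriented bordisms with the graded target. For oriented bordisms with the ungraded target this fails by exactly a factor of $\Z/2$. Finally, up to an Euler term, every smooth section of the Chern--Simons line that respects cutting and pasting comes from a lift, which is unique up to isomorphism.
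\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a compact Lie group and let $\alpha$ be a \emph{level}, that is, a differential refinement of a class in $\rmH^4(BG;\Z)$. These data determine the Chern--Simons line bundle $\cL_G^\alpha$ over the moduli of $G$-connections on a closed oriented surface $\Sigma$. They also determine a smooth 2-group~\cite{SP11}
\begin{equation}\label{eq:extension}
1\to *\sq\U(1)\to\cG\to G\to 1.
\end{equation}
When $G$ is finite, $\cL_G^\alpha$ is the line bundle of Freed and Quinn~\cite{FQ}. Berwick-Evans, Cliff and Murray \cite[Theorem~1.1]{BCM} recover it, with its mapping class group action, from isomorphism classes of lifts of $G$-bundles to $\cG$-bundles. Here we recover the entire fully extended classical theory from $\cG$-bundles, for every compact Lie group.

Write $\Lift(P,A)$ for the 2-groupoid of lifts of a $G$-bundle with connection $(P,A)$ to a $\cG$-bundle with connection. A lift has a curvature 3-form $H$ with $dH=\omega(A)$, the Chern--Weil form of the level. Remembering only the triple $(P,A,H)$ defines a map of stacks $\Bun_\cG^\nabla\to\Bun_G^+$. The action ${\rm CS}(A)-\int H$ is invariant under deformations of the triple, and it extends to a fully extended topological field theory
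\[
Z\colon\Bord_3(\Bun_G^+)\to\Line_3:=B^3\U(1).
\]
We call $Z$ \emph{extended Chern--Simons theory}. In dimensions at most three one can always set $H=0$, which returns the usual Chern--Simons invariants, lines and parallel transport. From the forgetful map alone we form
\begin{equation}\label{eq:quotients}
\cL_\cG:=\pi_0\Lift(P,A)\times_{\U(1)}\C,\qquad
\cQ_\cG:=\tau_{\le3}\Big(\|\Bord_3(\Bun_G^+)\|\,\big/\,\|\Bord_3(\Bun_\cG^\nabla)\|\Big).
\end{equation}
On the left, $(P,A)$ varies over connections on a connected surface. On the right, $\|-\|$ inverts all morphisms, and the quotient is the cofiber in Picard $\infty$-groupoids.

\begin{thm}\label{thm:main}
Let $G$ be a compact Lie group with level $\alpha$.
\begin{enumerate}
\item Over any smooth family of closed oriented surfaces with $G$-connection, $\cL_\cG$ is a smooth hermitian line bundle with connection, and there is a canonical connection-preserving isomorphism $\cL_\cG\simeq\cL_G^\alpha$. It is natural in the family, and in particular $\Diff(\Sigma)$-equivariant.
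\item There is a canonical equivalence $\cQ_\cG\simeq\Line_3$ under which the quotient functor $\Bord_3(\Bun_G^+)\to\cQ_\cG$ is extended Chern--Simons theory.
\item Let $k\in\{0,1,2\}$. Over the moduli of closed connected $k$-manifolds with $G$-connection, the $B^{2-k}\U(1)$-torsor assigned by $Z$ is the fiberwise truncation $\tau_{\le2-k}\Lift(P,A)$.
\end{enumerate}
\end{thm}

For finite $G$, part (1) is \cite[Theorem~1.1]{BCM}. Part (2) gives Chern--Simons theory a universal property: it is the initial invertible theory with values in a 3-groupoid that is trivialized by $\cG$-bundles (Corollary~\ref{cor:universal}).

\begin{rmk}
Compactness is used only to produce a level from a cohomology class. All results hold for any Lie group, including any discrete group, with a level in the sense of Definition~\ref{defn:level}.
\end{rmk}

Next we ask whether the field theory in turn determines the 2-group bundles. Fix $(P,A)$ over a manifold $M$. A \emph{trivialization of Chern--Simons theory over $M$} is a 3-form $H$ with $dH=\omega(A)$ together with a symmetric monoidal trivialization of the resulting theory on $\Bord_3(M)$. Trivializations form a space $\Triv(P,A)$, and each lift determines one. The answer depends on the tangential structure and on the target. Besides the ungraded target $\Line_3$ we use the graded target $\sLine_3$ of Freed and Hopkins~\cite{FH}; see Appendix~\ref{sec:appendix}.

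\begin{thm}\label{thm:triv}
Let $M$ be connected, and consider the canonical map $\Lift(P,A)\to\Triv(P,A)$.
\begin{enumerate}
\item For spin or framed bordisms and target $\Line_3$, it is an equivalence of 2-groupoids.
\item For oriented bordisms and target $\sLine_3$, it is an equivalence of 2-groupoids. More generally, for $k=1,2,3$, trivializations of the oriented graded theory on manifolds of dimensions $3-k,\dots,3$ are equivalent to $\tau_{\le k-1}\Lift(P,A)$.
\item For oriented bordisms and target $\Line_3$, it is the inclusion of $\Lift(P,A)\times\{0\}$ into
\[
\Triv(P,A)\simeq\Lift(P,A)\times\Z/2.
\]
\end{enumerate}
\end{thm}

The definition of $\Triv(P,A)$ includes a 3-form among the data. Our last result shows that the 3-form is forced by the line bundle of Theorem~\ref{thm:main}(1). A \emph{local section} chooses a unit vector in the Chern--Simons line of every closed oriented surface $\Sigma\to M$, smoothly in families and compatibly with diffeomorphisms and with cutting and pasting (Definition~\ref{defn:local}). Nothing is assumed about its covariant derivative or about 3-manifolds. A lift $\cP$ determines a local section $s_\cP$.

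\begin{thm}\label{thm:local}
For $M$ connected, the map
\[
\pi_0\Lift(P,A)\times\U(1)\to\{\text{local sections}\},\qquad(\cP,\zeta)\mapsto\zeta^{\chi(\Sigma)/2}\,s_\cP
\]
is a bijection. In particular, a local section exists if and only if $P$ lifts to a $\cG$-bundle.
\end{thm}

\subsection{The main ingredients}
We describe 2-gerbes with connection by Cheeger--Simons cochains~\cite{CS}, so that a lift is a 2-cochain $\gamma$ together with a 3-form. The isomorphism in Theorem~\ref{thm:main}(1) then evaluates $\gamma$ on fundamental cycles. This is the easy part of the theorem and has several precedents. The description of Chern--Simons lines by transgression is due to Freed~\cite{Freed94,Freed02}, Waldorf~\cite{Waldorf13} expresses the individual values of the theory through the Chern--Simons 2-gerbe, and for $G=\Spin(n)$ Bunke~\cite{Bunke} relates the 3-form of a string structure to the connection on the Pfaffian line.

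For the extended statements we use the homotopy type of the bordism category, computed in~\cite{GMTW,SP24}. Given that result, parts (2) and (3) of Theorem~\ref{thm:main} come down to the relative Hurewicz theorem and to the top cohomology of a closed manifold. Theorem~\ref{thm:triv} comes down to the low-dimensional homology and homotopy of Madsen--Tillmann spectra.

\subsection{Trivializations of Chern--Simons theory determine string structures}
For $G=\Spin(n)$ at level $\frac12p_1$, the objects of $\Lift(P,A)$ are geometric string structures in the sense of Waldorf~\cite{Waldorf13}. Stolz and Teichner instead define a geometric string structure to be a trivialization of extended Chern--Simons theory \cite[Definition~5.3.4]{ST}. Waldorf constructs a map from the first notion to the second on isomorphism classes. He proves that it is injective, and that it is surjective under the assumption that trivializations are determined by their value on a point \cite[\S1.2]{Waldorf13}. Becker~\cite{Becker} studies related trivializations using differential characters. The problem of obtaining an equivalence of bicategories is raised in \cite[\S1.2]{BCM}, where lifts are shown to give sections over mapping spaces of surfaces when $G$ is finite.

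Theorem~\ref{thm:triv} provides such an equivalence, with no assumption about values on a point. Part (3) shows that this assumption can fail: for oriented bordisms and the ungraded target, two trivializations can agree on points and on all closed surfaces without being isomorphic. The extra factor is generated by $w_2$. It is a relative of the 2-dimensional Euler theory with parameter $-1$, which is known to be invisible on closed surfaces~\cite[\S1.1]{SP24}.

\begin{rmk}\label{rmk:scope}
Two comparisons are not made here. First, Stolz and Teichner's own version of the theory takes values in von Neumann algebras. As Waldorf notes, its behavior on manifolds with corners is not fully specified, and we replace it by the targets above. Second, one could define trivializations on the smooth bordism categories of Grady and Pavlov~\cite{GP} (see also~\cite{KP}), with no 3-form among the data. Theorem~\ref{thm:local} removes the 3-form at the level of closed surfaces. We do not prove a version of Theorem~\ref{thm:triv} in that framework.
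\end{rmk}

\subsection{The geometry of local sections}
For the trivial level, Theorem~\ref{thm:local} says that a smooth, diffeomorphism-invariant function on surfaces in $M$ that respects cutting and pasting is the holonomy of a gerbe times an Euler term. The characterization of gerbe holonomy by Bunke, Turner and Willerton~\cite{BTW} assumes that a curvature 3-form exists. We construct the form by subdividing a surface into small squares and rescaling, in the spirit of the theory of natural operators~\cite{KMS}. The Euler term is then isolated by a handle argument of the kind used for cut-and-paste invariants in~\cite{KKNO}.

\section{Background on 2-group bundles with connection}

Manifolds are allowed to have corners, except that the target $M$ in \S\ref{sec:local} has no boundary. We identify $\U(1)$ with $\T=\R/\Z$ and write it additively from now on. As a coefficient group, $\T$ is discrete. Since $\T$ is divisible, $\rmH^j(-;\T)=\Hom(\rmH_j(-),\T)$.

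\subsection{2-gerbes and levels}
Let $C_*(M)$ be the \emph{normalized} smooth singular chain complex, so that degenerate simplices are zero. A form of positive degree defines a $\T$-valued cochain by integration. This cochain vanishes only if the form does, and we use the same letter for both.

\begin{defn}[\cite{CS,HS}]
The 3-groupoid $\Gerbe^\nabla(M)$ of \emph{2-gerbes with connection} is the one associated to the complex
\[
C^0(M;\T)\xrightarrow{\delta}C^1(M;\T)\xrightarrow{\delta}C^2(M;\T)\xrightarrow{(\delta,0)}\{(h,\omega)\in C^3(M;\T)\times\Omega^4(M)\mid\delta h=\omega\},
\]
whose last term gives the objects. The objects with $\omega=0$ span $\Gerbe^\flat(M)\simeq\Map(M,K(\T,3))$.
\end{defn}

\begin{defn}\label{defn:level}
Let $\Bun_G^\nabla$ be the stack of principal $G$-bundles with connection. A \emph{level} is a map of stacks $\alpha\colon\Bun_G^\nabla\to\Gerbe^\nabla$.
\end{defn}

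\begin{ex}
For compact $G$, every class in $\rmH^4(BG;\Z)$ is refined by a level whose 4-form $\omega=\omega(A)$ is the Chern--Weil form~\cite{CS,HS,BNV}. The value of $h$ on the fundamental cycle of a closed 3-manifold is the Chern--Simons invariant. For finite $G$, a cocycle in $Z^3(BG;\T)$ is a level with $\omega=0$, and $h$ is its pullback along a classifying map.
\end{ex}

\subsection{2-group bundles}

\begin{defn}\label{defn:lift}
Let $\Bun_G^+(M)$ be the groupoid of triples $(P,A,H)$ with $H\in\Omega^3(M)$ and $dH=\omega(A)$. Define
\[
c\colon\Bun_G^+\to\Gerbe^\flat,\qquad c(P,A,H)=\alpha(P,A)-(H,dH).
\]
The stack $\Bun_\cG^\nabla$ of \emph{$\cG$-bundles with connection} is the homotopy fiber of $c$. We write $\Lift(P,A)$ for the fiber of $\Bun_\cG^\nabla(M)\to\Bun_G^\nabla(M)$ over $(P,A)$.
\end{defn}

If $\alpha(P,A)=(h,\omega)$, then the objects of $\Lift(P,A)$ are the pairs
\begin{equation}\label{eq:lift}
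(\gamma,H)\in C^2(M;\T)\times\Omega^3(M),\qquad\delta\gamma=h-H.
\end{equation}
The equation $dH=\omega$ follows by applying $\delta$. Morphisms preserve $H$ and change $\gamma$ by the coboundary of a 1-cochain, and 2-morphisms are 0-cochains. By the exact sequences of~\cite{CS}, a lift exists if and only if the characteristic class of $P$ in $\rmH^4(M;\Z)$ vanishes.

\begin{rmk}
This is the definition of a $\cG$-connection used in~\cite{Waldorf13,FSS}. Forgetting connections gives trivializations of the Chern--Simons 2-gerbe, which are lifts along~\eqref{eq:extension}~\cite{NW}. When $\cG$ is presented by a central crossed module with an adapted adjustment, Definition~\ref{defn:lift} agrees with the notion of an adapted adjusted connection, by work of T\'ellez-Dom\'inguez and Waldorf~\cite{Waldorf26}. For finite $G$, the lifts with $H=0$ are the flat $\cG$-bundles of~\cite{BCMNP,BCM}.
\end{rmk}

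\begin{lem}\label{lem:exist}
If $M$ is homotopy equivalent to a complex of dimension at most two, then $\Lift(P,A)$ is nonempty. If $M=\Sigma$ is a surface, then $\pi_0\Lift(P,A)$ is a torsor over $\rmH^2(\Sigma;\T)$.
\end{lem}
\begin{proof}
Since $\rmH^4(M;\R)=0$, we can solve $dH=\omega$. Then $h-H$ is a cocycle, and it is exact because $\rmH^3(M;\T)=0$. On a surface $H=0$, so two solutions of~\eqref{eq:lift} differ by a 2-cocycle. They are isomorphic exactly when this cocycle is exact.
\end{proof}

\subsection{Classifying spaces}
For a stack $\cX$, let $|\cX|$ be the realization of the simplicial space $\cX(\Delta^\bullet)$. Restriction to smooth simplices gives a natural map $\cX(M)\to\Map(M,|\cX|)$. For $\cX=\Gerbe^\flat$ we have $|\cX|\simeq K(\T,3)$, and this map is the usual equivalence. Throughout, we put
\[
Y:=|\Bun_G^+|,\qquad\widetilde Y:=|\Bun_\cG^\nabla|.
\]

\begin{lem}\label{lem:fibration}
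The space $Y$ is connected, and $\widetilde Y\to Y\xrightarrow{c}K(\T,3)$ is a homotopy fiber sequence.
\end{lem}
\begin{proof}
All triples over a point are isomorphic, so $Y$ is connected. The simplicial space $\Gerbe^\flat(\Delta^\bullet)$ is equivalent to the constant simplicial space $K(\T,3)$. Homotopy colimits of spaces over a fixed base commute with taking homotopy fibers, so the levelwise fiber sequence of Definition~\ref{defn:lift} realizes to a fiber sequence.
\end{proof}

\section{Constructing the Chern--Simons line from 2-group bundles}\label{sec:line}

\subsection{The Chern--Simons line bundle}
We recall the integration procedure of \cite[Appendix~B]{FQ}, applied to the cochain $h$. It is the cochain form of the fiber integration that defines the Chern--Simons line for compact groups~\cite{Freed02,HS}.

For a closed oriented surface $\Sigma$ with $G$-connection, let $L(\Sigma)$ be the set of $\T$-valued functions $f$ on fundamental cycles $z\in C_2(\Sigma)$ such that
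\[
f(z+\partial e)=f(z)+h(e)\qquad\text{for all }e\in C_3(\Sigma).
\]
Every 3-cycle on $\Sigma$ is a boundary and $\delta h=\omega=0$, so $L(\Sigma)$ is a $\T$-torsor. Let $W$ be an oriented 3-dimensional bordism from $\Sigma_0$ to $\Sigma_1$ with a $G$-connection, and let $w$ be a fundamental chain with $\partial w=z_1-z_0$. Define
\begin{equation}\label{eq:bordismmap}
L(W)\colon L(\Sigma_0)\to L(\Sigma_1),\qquad f_0\mapsto f_1,\qquad f_1(z_1)=f_0(z_0)+h(w).
\end{equation}
Another choice of $w$ differs by $\partial v+e_1-e_0$ with $v\in C_4(W)$ and $e_i\in C_3(\Sigma_i)$. Since $h(\partial v)=\int_v\omega=0$, the map~\eqref{eq:bordismmap} does not depend on $w$.

Now let $\pi\colon X\to S$ be a smooth bundle of closed oriented surfaces, with a $G$-connection on $X$. The \emph{Chern--Simons circle bundle} over $S$ has fibers $L(X_s)$, and its parallel transport along a path $p$ is $L(p^*X)$. These data determine the smooth structure and the connection, because radial parallel transport gives local trivializations. The associated line bundle is $\cL_G^\alpha$. We orient total spaces with the base first and write $\pi_*$ for integration of forms along the fibers.

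\subsection{A circle bundle constructed from lifts}
Let $\cP_\cG\to S$ have fiber $\pi_0\Lift((P,A)|_{X_s})$ at $s$. For connected $X_s$ this is a $\T$-torsor by Lemma~\ref{lem:exist}. For disconnected $X_s$ we extend the structure group along the map $\rmH^2(X_s;\T)\to\T$ that evaluates on $[X_s]$.

Over a contractible open set $U\subset S$, Lemma~\ref{lem:exist} provides a lift $(\gamma,H)$ on $\pi^{-1}U$. Its restrictions to the fibers form a section $\sigma_\gamma$ of $\cP_\cG$ over $U$. We regard covariant derivatives of sections as real 1-forms, so that $\nabla(\sigma+g)=\nabla\sigma+dg$ for a smooth function $g\colon U\to\R/\Z$.

\begin{lem}\label{lem:connection}
There is a unique structure of smooth circle bundle with connection on $\cP_\cG$ for which every $\sigma_\gamma$ is smooth and satisfies $\nabla\sigma_\gamma=-\pi_*H$.
\end{lem}
\begin{proof}
Let $(\gamma',H')$ be a second lift, and put $g=\sigma_{\gamma'}-\sigma_\gamma$ on the common domain. Then $g(s)$ is the value of $\gamma'-\gamma$ on a fundamental cycle of $X_s$. For a path $p$ and a fundamental chain $w$ of $p^*X$, equation~\eqref{eq:lift} gives
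\[
g(p(1))-g(p(0))=\delta(\gamma'-\gamma)(w)=-\int_p\pi_*(H'-H).
\]
Thus $g$ is smooth and $dg=-\pi_*H'+\pi_*H$. These are the required compatibility conditions.
\end{proof}

We let $\cL_\cG$ be the line bundle associated to $\cP_\cG$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Send a lift $\gamma$ on a surface $\Sigma$ to the function $\iota(\gamma)\colon z\mapsto\gamma(z)$. This lies in $L(\Sigma)$ because $\delta\gamma=h$. It depends only on the isomorphism class of $\gamma$, and $\iota$ is equivariant along $\rmH^2(\Sigma;\T)\to\T$. Hence $\iota$ identifies the fibers of the two circle bundles.

If $(\gamma,H)$ is a lift on a bordism $W$, then $\gamma(z_0)+h(w)=\gamma(z_1)+\int_WH$ by~\eqref{eq:lift}. In other words,
\begin{equation}\label{eq:stokes}
L(W)\big(\iota(\gamma|_{\Sigma_0})\big)=\iota(\gamma|_{\Sigma_1})+\int_WH.
\end{equation}
For $W=p^*X$, the right side is the parallel transport of the connection in Lemma~\ref{lem:connection}. So $\iota$ intertwines parallel transport, and is therefore smooth and connection-preserving.

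It remains to check naturality. An isomorphism of 2-gerbes $h'=h+\delta\beta$ acts on lifts by $\gamma\mapsto\gamma+\beta$ and on $L(\Sigma)$ by $f\mapsto f+\beta$, and 2-isomorphisms act trivially on both sides. Thus $\iota$ commutes with isomorphisms of bundles with connection. It also commutes with pullback of cochains, hence with base change and with orientation-preserving diffeomorphisms of families.
\end{proof}

\begin{rmk}
The smooth structure depends only on the restriction of $A$ to the fibers. Indeed, suppose that $A_0$ and $A_1$ agree on the fibers, and consider the family $(1-t)A_0+tA_1$ over $[0,1]\times S$. Over each segment $[0,1]\times\{s\}$ it is pulled back from $X_s$. Parallel transport along the segments is therefore the identity on fibers, and it is smooth in $s$.
\end{rmk}

\section{An equivalence between $\cQ_\cG$ and extended Chern--Simons theory}\label{sec:extended}

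Fix a tangential structure $\xi\colon B\to B\SO(3)$ with $B$ connected. We write $E=\Sigma^3MT\xi$, and $u\colon E\to H\Z$ for the Thom class. The spectrum $E$ is connective and $u$ is an isomorphism on $\pi_0$. For a stack $\cX$ we set $\Bord_3(\cX):=\Bord^\xi_{3;3}(|\cX|)$, in the notation of Appendix~\ref{sec:appendix}. Every smooth family of bordisms with $\cX$-fields defines a family in this category. Theorem~\ref{thm:GMTW} identifies $\|\Bord_3(\cX)\|$ with the spectrum $E\wedge|\cX|_+$.

\subsection{The extended theory}
For a space $V$ and a map $a\colon V\to K(\T,3)$, let $\widehat a\colon\Sigma^\infty_+V\to\Sigma^3H\T$ be the adjoint map. Integration of $a$ is the invertible field theory
\begin{equation}\label{eq:Za}
Z_a\colon E\wedge V_+\xrightarrow{u\wedge\widehat a}H\Z\wedge\Sigma^3H\T\to\Sigma^3H\T=\Line_3.
\end{equation}
This construction is natural in $(V,a)$, and a nullhomotopy of $a$ induces one of $Z_a$. For $V=BG$ with $G$ finite, it is classical Dijkgraaf--Witten theory; compare~\cite{FHLT}.

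\begin{defn}
\emph{Extended Chern--Simons theory} is $Z:=Z_c$, for the map $c\colon Y\to K(\T,3)$ of Lemma~\ref{lem:fibration}.
\end{defn}

By Theorem~\ref{thm:GMTW}, the value of $Z_a$ on a closed $k$-manifold $\phi\colon X\to V$ is the image of $a\circ\phi$ under the map
\begin{equation}\label{eq:integration}
\textstyle\int_X\colon\Map(X,K(\T,3))\to K(\T,3-k)
\end{equation}
that pairs with the fundamental class. In particular, a closed 3-manifold with a triple $(P,A,H)$ is sent to $h([X])-\int_XH$.

\subsection{Proof of Theorem~\ref{thm:main}}
Let $C$ be the cofiber of $\Sigma^\infty_+\widetilde Y\to\Sigma^\infty_+Y$. The canonical nullhomotopy of $c$ on $\widetilde Y$ extends $\widehat c$ to a map $\overline c\colon C\to\Sigma^3H\T$.

\begin{lem}\label{lem:hurewicz}
The spectrum $C$ is 2-connected, and $\overline c$ is an isomorphism on $\pi_3$.
\end{lem}
\begin{proof}
Write $K=K(\T,3)$. By Lemma~\ref{lem:fibration}, both $Y$ and $\widetilde Y$ are connected, and $\pi_j(Y,\widetilde Y)\cong\pi_jK$ for $j\ge1$. The relative Hurewicz theorem shows that $\rmH_j(Y,\widetilde Y)=0$ for $j\le2$, and that the first map in
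\[
\pi_3(Y,\widetilde Y)\to\rmH_3(Y,\widetilde Y)\to\rmH_3(K,*)=\T
\]
is surjective. The composite is an isomorphism, so both maps are isomorphisms. Now $C$ is connective with homology $\rmH_*(Y,\widetilde Y)$, and the claim follows from the stable Hurewicz theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Theorem~\ref{thm:GMTW}, the quotient in~\eqref{eq:quotients} is the cofiber of $E\wedge\widetilde Y_+\to E\wedge Y_+$, which is $E\wedge C$. By~\eqref{eq:Za}, the theory $Z$ factors as
\[
E\wedge Y_+\to E\wedge C\xrightarrow{u\wedge\overline c}H\Z\wedge\Sigma^3H\T\to\Sigma^3H\T.
\]
By Lemma~\ref{lem:hurewicz}, the spectrum $E\wedge C$ is 2-connected with $\pi_3=\pi_0E\otimes\pi_3C=\T$, and the map $E\wedge C\to\Sigma^3H\T$ is an isomorphism on $\pi_3$. This map is therefore the 3-truncation of $E\wedge C$.
\end{proof}

\begin{cor}\label{cor:universal}
Let $\cC$ be a Picard 3-groupoid. The space of field theories $\Bord_3(\Bun_G^+)\to\cC$ equipped with a trivialization on $\Bord_3(\Bun_\cG^\nabla)$ is equivalent to the set of group homomorphisms $\T\to\pi_3\cC$. A homomorphism corresponds to the composite of $Z$ with the induced map $\Line_3\to\cC$.
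\end{cor}
\begin{proof}
The space in question is $\Map(E\wedge C,\cC)\simeq\Map(\Sigma^3H\T,\cC)$, since $\cC$ is 3-truncated. The latter space is the discrete set $\Hom(\T,\pi_3\cC)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $\cM_k(V)$ be the moduli space of closed connected $k$-dimensional $\xi$-manifolds with a map to $V$. The theory $Z$ restricts to a map $\cM_k(Y)\to K(\T,3-k)$. Its homotopy fiber $\cP_k\to\cM_k(Y)$ is the torsor assigned by $Z$. The trivialization of $Z$ on $\widetilde Y$ gives a map $\cM_k(\widetilde Y)\to\cP_k$ over $\cM_k(Y)$, and we claim that this is the fiberwise $(2-k)$-truncation.

By Lemma~\ref{lem:fibration}, the fiber of $\cM_k(\widetilde Y)$ over $(X,\phi)$ is the space of paths from $c\circ\phi$ to $0$ in $\Map(X,K(\T,3))$. When $\phi$ comes from a connection $(P,A)$, this space is $\Lift(P,A)$, because 3-forms on $X$ vanish. The map to the fiber of $\cP_k$ is induced by~\eqref{eq:integration} on path spaces. We have
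\[
\pi_j\Map(X,K(\T,3))=\rmH^{3-j}(X;\T).
\]
This group vanishes for $j<3-k$. For $j=3-k$, evaluation on $[X]$ identifies it with $\T$. So~\eqref{eq:integration} is the $(3-k)$-truncation of a connected space, and it induces the $(2-k)$-truncation on path spaces.
\end{proof}

For $k=2$ the fibers of $\cP_2$ are thus the torsors $\pi_0\Lift(P,A)\cong L(\Sigma)$. A connection on $[0,1]\times\Sigma$, with $H=0$, defines a path in $\cM_2(Y)$. Transport in $\cP_2$ along this path is computed by a lift with $H=0$, so by~\eqref{eq:stokes} it is Chern--Simons parallel transport.

\begin{rmk}
These proofs use only that $Y$ is connected and that $\widetilde Y$ is the fiber of $c$. For a discrete group with a 3-cocycle one may therefore take $Y=BG$, and $\widetilde Y$ the classifying space of flat $\cG$-bundles. No forms appear in that case.
\end{rmk}

\section{String structures from trivializations}\label{sec:triv}

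Fix $(P,A)$ over $M$. For each $H$ with $dH=\omega(A)$, write $c_H\colon M\to K(\T,3)$ for $c(P,A,H)$. Then $Z_{c_H}$ is the pullback of $Z$ to bordisms over $M$.

\begin{defn}\label{defn:triv}
Let $\cC$ be $\Line_3$ or $\sLine_3$. We define
\[
\Triv(P,A):=\coprod_{H:\,dH=\omega(A)}\{\text{paths from $Z_{c_H}$ to $0$ in }\Map(E\wedge M_+,\cC)\}.
\]
Trivializations of the theory in dimensions $3-k,\dots,3$ are defined in the same way, using $\Bord^\xi_{3;k}(M)$ and the target $\Omega^{3-k}\cC$.
\end{defn}

A point of $\Triv(P,A)$ supplies the kind of data required by Stolz and Teichner. It gives a real number $\int_XH$ lifting the Chern--Simons invariant of each closed 3-manifold, a point in the Chern--Simons line of each closed surface, and compatible data in dimensions one and zero.

By Definition~\ref{defn:lift}, $\Lift(P,A)$ is the disjoint union over the same set of 3-forms of the spaces of paths from $c_H$ to $0$ in $\Map(M,K(\T,3))$. The canonical map $\Lift(P,A)\to\Triv(P,A)$ is induced on path spaces by $a\mapsto Z_a$.

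\subsection{The ungraded target}

\begin{prop}\label{prop:ungraded}
Let $F=\Map_*(B,K(\T,2))$ be the space of based maps. For the target $\Line_3$ there is an equivalence
\[
\Triv(P,A)\simeq\Lift(P,A)\times\Map(M,F),
\]
under which the canonical map is the inclusion of $\Lift(P,A)\times\{0\}$. If a lift exists, the canonical map is an equivalence if and only if $\rmH_1(B)=\rmH_2(B)=0$.
\end{prop}
\begin{proof}
The Thom isomorphism identifies $\Map(E\wedge M_+,\Sigma^3H\T)$ with $\Map(M\times B,K(\T,3))$. It takes $Z_a$ to the pullback of $a$ along the projection to $M$. A base point of $B$ splits this pullback, so
\[
\Map(E\wedge M_+,\Sigma^3H\T)\simeq\Map(M,K(\T,3))\times\Map\big(M,\Map_*(B,K(\T,3))\big),\qquad Z_a\mapsto(a,0).
\]
Taking paths from $(c_H,0)$ to $(0,0)$ and the union over $H$ gives the first claim. For the second, $F$ is a retract of $\Map(M,F)$, so one is contractible exactly when the other is. Finally $\pi_jF=\widetilde{\rmH}^{2-j}(B;\T)$, and these groups all vanish exactly when $\rmH_1(B)=\rmH_2(B)=0$.
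\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triv}(1) and (3)]
For spin or framed bordisms, $B$ is $B\Spin(3)$ or a point. Both are 3-connected, so $F$ is contractible. For $B=B\SO(3)$ we have $\rmH_1(B)=0$ and $\rmH_2(B)=\Z/2$. Hence $F$ is equivalent to the set $\rmH^2(B\SO(3);\T)=\Z/2$, and so is $\Map(M,F)$ for connected $M$.
\end{proof}

\begin{rmk}\label{rmk:w2}
The nonzero element of $\rmH^2(B\SO(3);\T)$ is the image of $w_2$. Twisting a trivialization by it does not change the restriction to framed bordisms, and in particular does not change the value on a point. It changes the value on a closed oriented surface by $\frac12\langle w_2,[\Sigma]\rangle=\frac12\chi(\Sigma)=0\in\T$.
\end{rmk}

\subsection{The graded target}

\begin{proof}[Proof of Theorem~\ref{thm:triv}(2)]
Here $E=\Sigma^3MT\SO(3)$. The map $B\SO(3)\to B\SO$ is 3-connected, and hence so is $E\to M\SO$. Since $\Omega_1^{\SO}=\Omega_2^{\SO}=0$, the fiber of $u\colon E\to H\Z$ is 2-connected. It follows that
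\begin{equation}\label{eq:thommap}
u_*\colon\pi_i(E\wedge M_+)\to\rmH_i(M)
\end{equation}
is bijective for $i\le2$ and surjective for $i=3$.

Let $\mathcal T_k$ be the space of field theories $\Bord^\xi_{3;k}(M)\to\Omega^{3-k}\sLine_3$. Theorem~\ref{thm:GMTW} and~\eqref{eq:BC} give
\[
\pi_j\mathcal T_k=\begin{cases}\Hom(\pi_{3-j}(E\wedge M_+),\T)&0\le j\le k,\\0&j>k.\end{cases}
\]
The assignment $a\mapsto Z_a$ is an infinite loop map $\Map(M,K(\T,3))\to\mathcal T_k$. On $\pi_j$ for $j\le k$, it is the dual of~\eqref{eq:thommap} with $i=3-j$. It is therefore injective on $\pi_0$ and bijective on $\pi_j$ for $1\le j\le k$.

By injectivity on $\pi_0$, there is a path from $c_H$ to $0$ if and only if there is a path from $Z_{c_H}$ to $0$. When such paths exist, the two path spaces are equivalent to the respective loop spaces. The map between them is then bijective on $\pi_j$ for $j\le k-1$, and its target is $(k-1)$-truncated. So it is the $(k-1)$-truncation. Take the union over $H$. For $k=3$ nothing is lost, since $\Lift(P,A)$ is a 2-groupoid.
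\end{proof}

\section{String structures from sections of the Chern--Simons line}\label{sec:local}

Fix a connected manifold $M$ with a $G$-connection, and write $\alpha(P,A)=(h,\omega)$. A \emph{surface over $M$} is a closed oriented surface $\Sigma$, possibly disconnected or empty, with a smooth map $\phi\colon\Sigma\to M$. A \emph{section} $s$ chooses an element of the torsor $L(\Sigma)$ of $\phi^*(P,A)$ for every such surface. We denote its value on a fundamental cycle $z$ by $s(\phi;z)$, or just $s(z)$.

\begin{defn}\label{defn:local}
A section $s$ is \emph{local} if it has the following properties.
\begin{enumerate}
\item[(S1)] It is invariant under orientation-preserving diffeomorphisms over $M$, and $s(\emptyset)=0$.
\item[(S2)] For every smooth map $S\times\Sigma\to M$, it defines a smooth section of the Chern--Simons bundle over $S$.
\item[(S3)] Suppose that $\Sigma=N\cup R$ and $\Sigma'=N'\cup R'$ are surfaces over $M$, each cut into two compact subsurfaces along a common boundary. Suppose that neighborhoods of the two cuts are identified by a diffeomorphism over $M$ that preserves orientations and sides. Then $N\cup R'$ and $N'\cup R$ are surfaces over $M$, and we require
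\[
s(a+b)+s(a'+b')=s(a+b')+s(a'+b)
\]
for fundamental chains $a,b,a',b'$ of $N,R,N',R'$ with $\partial a=\partial a'=-\partial b=-\partial b'$.
\end{enumerate}
\end{defn}

Taking $N'=R'=\emptyset$ shows that a local section is additive under disjoint union. A lift $(\gamma,H)$ over $M$ gives the local section $s_\gamma(\phi;z)=\gamma(\phi_*z)$, which is smooth by \S\ref{sec:line}. Adding $\mu\cdot\frac12\chi(\Sigma)$ for a constant $\mu\in\T$ preserves (S1)--(S3). This defines the map in Theorem~\ref{thm:local}.

For the rest of the section we fix a local section $s$. For a bordism $\Phi\colon W\to M$ with fundamental chain $w$ and $\partial w=z_1-z_0$, put
\[
\sfd(W)=h(\Phi_*w)+s(z_0)-s(z_1)\in\T.
\]
This measures the failure of~\eqref{eq:bordismmap} to preserve $s$. It is independent of $w$ and additive under composition. By (S1) it is invariant under diffeomorphisms over $M$.

We write $\prism$ for the prism operator, so that $\prism(z)$ is a fundamental chain of the cylinder on $\Sigma$ and $\partial\prism(b)=b_1-b_0-\prism(\partial b)$. If $\Phi$ is independent of the cylinder coordinate over the support of $b$, then $\Phi_*\prism(b)$ is a sum of degenerate simplices, and so is zero.

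\subsection{The covariant derivative}
For a family $\Phi\colon S\times\Sigma\to M$, let $\vartheta_\Phi=-\nabla s\in\Omega^1(S)$. This form is natural in $S$. Locally $s=\sigma_{\gamma'}+g$ for a lift $(\gamma',H')$ of the pulled back connection, so that $\vartheta_\Phi=\pi_*H'-dg$. Together with~\eqref{eq:stokes}, this gives
\begin{equation}\label{eq:theta}
d\vartheta_\Phi=\pi_*\Phi^*\omega,\qquad\text{and}\qquad\sfd([0,t]\times\Sigma)=\int_0^t\vartheta_\Phi\quad\text{when $S$ is an interval}.
\end{equation}

\begin{lem}\label{lem:derivative}
For a path of maps $\phi_t\colon\Sigma\to M$, the value of $\vartheta$ on $\partial_t$ at $t=0$ depends only on $\phi=\phi_0$ and $v=\dot\phi_0$. Denote it by $\vartheta(\phi,v)$.
\begin{enumerate}
\item The number $\vartheta(\phi,v)$ is linear in $v$, and is smooth in finite-dimensional smooth families of $(\phi,v)$.
\item If $v$ is supported in the interior of an embedded disc $N\subset\Sigma$, then $\vartheta(\phi,v)$ depends only on the restriction of $(\phi,v)$ to an oriented neighborhood of $N$, up to diffeomorphism.
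\item If $v=d\phi(\eta)$ for a vector field $\eta$ on $\Sigma$, then $\vartheta(\phi,v)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a Riemannian metric on $M$. For small $t$ we can write $\phi_t=\exp_\phi(tv_t)$, with $v_t$ smooth in $t$ and $v_0=v$. The path $\phi_t$ is the diagonal of the family $(r,t)\mapsto\exp_\phi(rv_t)$. This family is constant along $r=0$, so its 1-form vanishes on $\partial_t$ at the origin. Hence the value for $\phi_t$ equals the value for $r\mapsto\exp_\phi(rv)$. This proves the first claim. Part (1) follows by considering the families $\exp_\phi(r_1v_1+r_2v_2)$ and $\exp_{\phi_y}(rv_y)$.

For (2), let $N\cup R$ and $N\cup R'$ be two surfaces over $M$ that agree near $N$, and put $\phi_t=\exp_\phi(tv)$. With chains as in (S3), the first cylinder has
\[
\sfd=h(\Phi_*\prism(a))+s(\phi_0;a+b)-s(\phi_t;a+b),
\]
since $\Phi_*\prism(b)=0$. Apply (S3) to $N\cup R$ with the map $\phi_t$ and to $N\cup R'$ with the map $\phi_0$. It shows that this expression is unchanged when $b$ is replaced by $b'$. Now differentiate at $t=0$ using~\eqref{eq:theta}.

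For (3), let $g_t$ be the flow of $\eta$. The cylinder with the map $\phi\circ g_t$ is diffeomorphic over $M$ to the cylinder with the map $\phi$, for which $\sfd=0$.
\end{proof}

\subsection{The curvature 3-form}

\begin{prop}\label{prop:form}
There is a unique $H\in\Omega^3(M)$ with $\vartheta_\Phi=\pi_*\Phi^*H$ for all families $\Phi$. It satisfies $dH=\omega$.
\end{prop}
\begin{proof}
We first work in a chart $\R^m\subset M$. Let $\psi\colon\R^2\to\R^m$ be smooth and let $v\colon\R^2\to\R^m$ be smooth with compact support. Multiply $\psi$ by a compactly supported function equal to $1$ near a disc that contains the support of $v$ in its interior. The result extends to a map $\phi\colon S^2\to\R^m$, and we put $\Theta(\psi,v)=\vartheta(\phi,v)$. By Lemma~\ref{lem:derivative}, this is independent of the cutoff, linear in $v$, and invariant under orientation-preserving affine maps of $\R^2$. It is smooth in families for which the support of $v$ stays in a fixed compact set.

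\emph{Step 1: rescaling.} Choose $\rho\in C_c^\infty(\R^2)$ with $\sum_{n\in\Z^2}\rho(x-n)=1$, and set
\[
J(p,\epsilon)=\Theta\big(x\mapsto\psi(p+\epsilon x),\ x\mapsto\rho(x)\,v(p+\epsilon x)\big).
\]
This is smooth on $\R^2\times\R$, including at $\epsilon=0$. For $|\epsilon|\le1$ it vanishes for $p$ outside a compact set. For $\epsilon>0$, affine invariance gives $J(p,\epsilon)=\Theta\big(\psi,\rho(\epsilon^{-1}(\,\cdot-p))\,v\big)$. By linearity, $\sum_nJ(q+\epsilon n,\epsilon)=\Theta(\psi,v)$ for every $q\in\R^2$. Integrating over $q\in[0,\epsilon]^2$ yields $\int_{\R^2}J(p,\epsilon)\,dp=\epsilon^2\,\Theta(\psi,v)$. Therefore
\begin{equation}\label{eq:rescale}
\Theta(\psi,v)=\frac12\int_{\R^2}\partial_\epsilon^2J(p,0)\,dp.
\end{equation}

\emph{Step 2: reduction to jets.} Fix $p$. Write each of $\psi(p+\epsilon x)$ and $v(p+\epsilon x)$ as its second-order Taylor polynomial in $\epsilon$ plus $\epsilon^3$ times a smooth remainder. Replace the factor $\epsilon^3$ by an independent variable $\delta$. This gives a smooth function $\widetilde J(\epsilon,\delta)$ with
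\[
J(p,\epsilon)=\widetilde J(\epsilon,\epsilon^3)=\widetilde J(\epsilon,0)+O(\epsilon^3).
\]
For polynomial maps $y,f\colon\R^2\to\R^m$ of degree at most two, the number $\Theta(y,\rho f)$ is a smooth function $\Lambda$ of the 2-jets of $y$ and $f$ at $0$, linear in the jet of $f$. Writing primes for the tuples of partial derivatives at $p$, we have
\[
\widetilde J(\epsilon,0)=\Lambda(\psi,\epsilon\psi',\epsilon^2\psi'';\,v,\epsilon v',\epsilon^2v'').
\]
The coefficient of $\epsilon^2$ is a sum of terms of the types $v''$, $v'\psi'$, $v\psi''$ and $v\psi'\psi'$. Their coefficients are smooth functions of $\psi(p)$ that depend only on $\Lambda$. Substituting in~\eqref{eq:rescale} and integrating by parts gives
\begin{equation}\label{eq:EL}
\Theta(\psi,v)=\int_{\R^2}v^\kappa\Big(T^{ij}_{\kappa\lambda}(\psi)\,\partial_i\partial_j\psi^\lambda+T^{ij}_{\kappa\lambda\nu}(\psi)\,\partial_i\psi^\lambda\,\partial_j\psi^\nu\Big)\,dx,
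\end{equation}
with repeated indices summed. The coefficients are smooth functions on $\R^m$, and we may assume $T^{ij}_{\kappa\lambda}=T^{ji}_{\kappa\lambda}$ and $T^{ij}_{\kappa\lambda\nu}=T^{ji}_{\kappa\nu\lambda}$.

\emph{Step 3: invariance.} Since $v$ is arbitrary, $\Theta$ determines the bracket in~\eqref{eq:EL}. The 2-jet of $\psi$ at a point is also arbitrary, so $\Theta$ determines the coefficients. Hence they are $\SL_2(\R)$-invariant in the indices $i,j$. The invariant tensors in $\R^2\otimes\R^2$ are the skew-symmetric ones. So the first term of~\eqref{eq:EL} vanishes, and
\[
\Theta(\psi,v)=\int_{\R^2}H_\psi(v,\partial_1\psi,\partial_2\psi)\,dx
\]
for a unique smooth field $H$ of trilinear forms that are skew in the last two arguments. Apply Lemma~\ref{lem:derivative}(3) with $\eta=f\partial_1$ for an arbitrary $f\in C_c^\infty(\R^2)$. This gives $H_\psi(\partial_1\psi,\partial_1\psi,\partial_2\psi)=0$ for all $\psi$. Thus $H$ is also skew in the first two arguments, and is a 3-form.

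\emph{Step 4: globalization.} By uniqueness, the forms constructed in different charts agree on overlaps and define $H\in\Omega^3(M)$. For a general pair $(\phi,v)$, use a partition of unity to write $v$ as a sum of fields supported inside discs that map into charts. Parts (1) and (2) of Lemma~\ref{lem:derivative} then give $\vartheta_\Phi=\pi_*\Phi^*H$. By~\eqref{eq:theta}, $\pi_*\Phi^*(\omega-dH)=0$ for all two-parameter families. That is,
\[
\int_\Sigma(\omega-dH)(v_1,v_2,d\phi,d\phi)=0
\]
for all $\phi$ and all vector fields $v_1,v_2$ along $\phi$. Taking $v_1$ supported near an arbitrary point shows that $\omega=dH$.
\end{proof}

\subsection{The Euler term}
By Proposition~\ref{prop:form}, $c_H=h-H$ is a cocycle. For a bordism $\Phi\colon W\to M$, put
\[
\sfe(W)=\sfd(W)-\int_W\Phi^*H=c_H(\Phi_*w)+s(z_0)-s(z_1).
\]
Fix $m_0\in M$. For a constant map, the value $s(z)$ does not depend on the cycle $z$. Let $\mu\in\T$ be this value for the sphere mapping to $m_0$.

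\begin{lem}\label{lem:euler}
For every bordism $W$ over $M$ from $\Sigma_0$ to $\Sigma_1$, we have $\sfe(W)=\mu\cdot\frac12\big(\chi(\Sigma_0)-\chi(\Sigma_1)\big)$.
\end{lem}
\begin{proof}
By~\eqref{eq:theta} and Proposition~\ref{prop:form}, $\sfe$ vanishes on cylinders. We claim that $\sfe(W)$ is invariant under all smooth homotopies of $\Phi$, including those that move the boundary. Let $\Psi$ be such a homotopy. Since $c_H$ is a cocycle, $c_H(\Phi_*w)$ changes by $c_H(\Psi_*\prism(z_1))-c_H(\Psi_*\prism(z_0))$. Since $\sfe$ vanishes on cylinders, $s(z_i)$ changes by $c_H(\Psi_*\prism(z_i))$. These changes cancel, which proves the claim.

Both sides of the lemma are additive under composition. By Morse theory we may therefore assume that $W$ is the trace of one surgery. Then
\[
\Sigma_i=N_i\cup R,\qquad N_0=S^{j-1}\times D^{3-j},\qquad N_1=D^j\times S^{2-j},\qquad W=Q\cup([0,1]\times R),
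\]
where $0\le j\le3$ and $Q$ is a 3-ball with corners that meets $[0,1]\times R$ in $[0,1]\times\partial R$. Since $Q$ is contractible and $M$ is connected, we can deform $\Phi$ to be constant with value $m_0$ near $Q$. Contracting the interval $[0,1]$, we can then make $\Phi$ independent of the first coordinate on $[0,1]\times R$, keeping it constant near $Q$.

Choose $w=q+\prism(b)$ with $q\in C_3(Q)$, so that $z_i=a_i+b$ for fundamental chains $a_i$ of $N_i$ and $b$ of $R$. Then $\Phi_*w=0$, and
\[
\sfe(W)=s(a_0+b)-s(a_1+b).
\]
By (S3), this difference is unchanged if we replace $R$ by a union of discs $R'$ with the constant map to $m_0$. Each $N_i\cup R'$ is a disjoint union of $\frac12\chi(N_i\cup R')$ spheres mapping to $m_0$. Hence $\sfe(W)=\mu\cdot\frac12(\chi(N_0)-\chi(N_1))$, which is the claimed value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We use that the map $\Omega_i^{\SO}(M)\to\rmH_i(M)$ is bijective for $i\le3$~\cite{CF}.

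For surjectivity, let $s$ be a local section and define $H$ and $\mu$ as above. Subtracting $\mu\cdot\frac12\chi$ from $s$ does not change $H$, so by Lemma~\ref{lem:euler} we may assume $\sfe=0$. Then $c_H$ vanishes on every closed oriented 3-manifold over $M$, and hence on $\rmH_3(M)$. So $c_H=\delta\gamma$ for some $\gamma$, and $(\gamma,H)$ is a lift.

The difference $s-s_\gamma$ is a $\T$-valued function on surfaces over $M$ that is additive under disjoint union. The equation $\sfe=0$ reads
\[
s(z_1)-s(z_0)=c_H(\Phi_*w)=s_\gamma(z_1)-s_\gamma(z_0),
\]
so this function is a bordism invariant. It therefore defines a homomorphism $\rmH_2(M)\to\T$, which is represented by a 2-cocycle $\beta$. Then $(\gamma+\beta,H)$ is a lift and $s=s_{\gamma+\beta}$.

For injectivity, let $s=s_\gamma+\mu\cdot\frac12\chi$ for a lift $(\gamma,H)$. The constant $\mu$ is the value of $s$ on a constant sphere. The form $H$ is determined by $s$ through Lemma~\ref{lem:connection} and the uniqueness in Proposition~\ref{prop:form}. If $(\gamma',H)$ gives the same section, then the cocycle $\gamma-\gamma'$ vanishes on all surfaces over $M$, and hence on $\rmH_2(M)$. It is then a coboundary, so the two lifts are isomorphic.
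\end{proof}

\begin{cor}
A local section with $\mu=0$ is the restriction to closed surfaces of a fully extended oriented trivialization. Up to isomorphism there is exactly one such trivialization for the target $\sLine_3$, and there are exactly two for the target $\Line_3$.
\end{cor}
\begin{proof}
By the proof of Theorem~\ref{thm:main}(3), the trivialization defined by a lift $(\gamma,H)$ restricts to $s_\gamma$. Now combine Theorems~\ref{thm:triv} and~\ref{thm:local} with Remark~\ref{rmk:w2}.
\end{proof}

\appendix
\section{Invertible field theories and their targets}\label{sec:appendix}

We identify Picard $\infty$-groupoids with connective spectra. For a fibration $\xi\colon B\to B\SO(3)$, let $MT\xi$ be the Thom spectrum of the negative of the rank three bundle classified by $\xi$. For a space $V$ and $1\le k\le3$, let $\Bord^\xi_{3;k}(V)$ be the symmetric monoidal $(\infty,k)$-category whose objects are closed $(3-k)$-manifolds and whose $k$-morphisms are 3-dimensional bordisms. All of these carry a $\xi$-structure and a map to $V$. The following is the main theorem of~\cite{SP24}, applied to the structure $B\times V\to B\SO(3)$. The case $k=1$ goes back to~\cite{GMTW}.

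\begin{thm}\label{thm:GMTW}
There is an equivalence of $E_\infty$-spaces
\[
\|\Bord^\xi_{3;k}(V)\|\simeq\Omega^\infty(\Sigma^kMT\xi\wedge V_+).
\]
Consequently, symmetric monoidal functors from $\Bord^\xi_{3;k}(V)$ to a Picard $\infty$-groupoid $\cC$ are the same as maps of spectra $\tau_{\ge0}(\Sigma^kMT\xi\wedge V_+)\to\cC$.
\end{thm}

The equivalence is built from scanning maps. It is therefore natural in $V$, and on closed manifolds it is the Pontryagin--Thom construction. In particular, composing with the Thom class sends a closed $j$-manifold $X$, equipped with its identity map, to the fundamental class in $\rmH_j(X)$.

The \emph{ungraded target} is $\Line_3=\Sigma^3H\T$. Its twofold loop space is the groupoid of hermitian lines. To define the \emph{graded target}, let $I_\T$ be the spectrum characterized by the natural isomorphisms
\begin{equation}\label{eq:BC}
\pi_j\Map(D,\Sigma^kI_\T)\cong\Hom(\pi_{k-j}D,\T)
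\end{equation}
for spectra $D$. We put $\sLine_3=\tau_{\ge0}\Sigma^3I_\T$, following~\cite{FH}. Its twofold loop space is the groupoid of $\Z/2$-graded hermitian lines. The connective cover $H\T\to I_\T$ induces the map $\Line_3\to\sLine_3$ by which we regard Chern--Simons theory as a graded theory.

\end{document}
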